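\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\e}{\varepsilon}
\newcommand{\ab}{{\alpha\beta}}
\newcommand{\ddt}{\frac{d}{dt}}

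\begin{document}

\title{Generic alignment for confined Cucker-Smale flocks of any size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{37A60, 37D10, 92D50}
\keywords{emergence, alignment, Cucker-Smale system, local communication, confinement, asymptotic phase}

\begin{abstract}
We prove that strictly local communication aligns almost every Cucker-Smale flock in a class of anharmonic traps. The number of agents, the dimension and the compactly supported kernel are arbitrary, and the convergence is exponential. This is the full analogue of Shvydkoy's generic alignment conjecture for the confined system. In harmonic traps with rationally independent frequencies there are no exceptional data: all solutions flock, uniformly in the number of agents, and so do compactly supported solutions of the kinetic and hydrodynamic models.

In any strictly convex trap we show that generically two agents merge, unless no agents ever communicate. On the torus we prove the original conjecture for three agents in every dimension.
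\end{abstract}

\maketitle

\section{Introduction}

A basic question in the theory of collective behavior is whether agents who see only their neighbors can reach global order, see \cite{Sbook,Tadmor} for background. We study it for the Cucker-Smale system \cite{CS} with an external potential,
\begin{equation}\label{e:CS}
\begin{split}
\dot x_i&=v_i,\qquad x_i\in\Omega,\quad i=1,\dots,N,\\
\dot v_i&=\sum_{j=1}^N m_j\,\phi(x_i-x_j)(v_j-v_i)-\nabla U(x_i).
\end{split}
\end{equation}
The masses $m_j$ are positive and add up to $1$. Either $\Omega=\T^n=\R^n/2\pi\Z^n$ and $U=0$, or $\Omega=\R^n$ and $U$ is a \emph{trap}, by which we mean
\[
U\in C^3(\R^n),\qquad D^2U>0,\qquad U\geq U(0)=0.
\]
A solution \emph{aligns} if $v_i-v_j\to0$ for all $i,j$ as $t\to\infty$. It \emph{aggregates} if in addition $x_i-x_j\to0$.

Kernels of infinite range are well understood. Without a potential, a non-integrable tail forces alignment \cite{CS,HT,HL}. Under confinement, Shu and Tadmor \cite{ST} proved aggregation for slowly decaying positive kernels; for non-quadratic $U$ they require $\phi(0)$ to be large. See \cite{HW} for recent work on noncompact data. The kernels in this paper are strictly local:
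\begin{equation}\label{e:local}
\phi\in C^2\ \text{is radial and non-increasing},\quad \phi\geq0,\quad \phi(x)>0\iff |x|<r_0.
\end{equation}
For such kernels all solutions are known to align on the circle \cite{DS}, and in a harmonic trap on the line \cite{SWL}. Results in higher dimensions typically assume that the flock stays connected or sufficiently dense, see \cite{MPT,Sbook}.

The reason is that agents may never meet. Call a solution of $\ddot x=-\nabla U(x)$ a \emph{free orbit}. We say that $K$ free orbits are \emph{locked} if their mutual distances are at least $r_0$ for all $t\geq0$, and we denote by $\cH_K$ the set of initial data of locked $K$-tuples. Locked orbits solve \eqref{e:CS} and need not align. On the torus they have measure zero by Kronecker's theorem, which led Shvydkoy \cite{Sh} to the following conjecture.

\begin{conjecture}[Generic Alignment Conjecture]\label{c:GAC}
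On $\T^n$, with $m_i=1/N$, the solutions of \eqref{e:CS} align for almost all initial data.
\end{conjecture}

It is proved in \cite{Sh} that generically at least one pair of agents aligns, which settles the case $N=2$. For the trap $U=\frac12|x|^2$ the same paper shows that almost every unlocked two-agent solution aggregates, and that a set of three-agent data of positive measure does not align. It also conjectures that under confinement, or pairwise attraction, almost every unlocked solution contains an aligning pair.

Our main result is that full generic alignment does hold under confinement, for any number of agents, in a natural class of traps without rotational symmetry. Call $W:\R\to\R$ an \emph{anharmonic well} if it is even, real analytic, not quadratic, and
\begin{equation}\label{e:well}
W(0)=0,\qquad W''>0,\qquad WW''\leq (W')^2.
\end{equation}
The last condition says that $\log W$ is concave on $(0,\infty)$. Examples are $\cosh x-1$ and all Duffing wells $ax^2+bx^4$ with $a,b>0$.

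\begin{theorem}\label{t:main}
Let $U(x)=W_1(x^1)+\dots+W_n(x^n)$, where the $W_k$ are anharmonic wells. Let $n$, $N$, the masses and the kernel \eqref{e:local} be arbitrary. Then for almost every initial datum in $\R^{2nN}$ there are a free orbit $X$ and constants $C,\delta>0$ such that
\[
\max_i\big(|x_i(t)-X(t)|+|v_i(t)-\dot X(t)|\big)\leq Ce^{-\delta t},\qquad t\geq0.
\]
\end{theorem}

Nothing is assumed about connectivity, the size of the data, or the strength and range of the kernel. As on the torus, the free dynamics is integrable and the locked states form a null set, which need not be empty (Example \ref{x:locked}).

The argument of \cite{Sh} shows that almost every unlocked solution contracts phase volume to zero. It gives no information beyond the first merger, since one merged pair already contracts volume exponentially. To get further we separate the contraction inside clusters from the motion of the clusters. Convexity forces each cluster to collapse to a point, and makes the interaction between different clusters integrable in time (Section \ref{s:clusters}). We then construct a submersion that sends a nearly collapsed flock to the system of fewer, heavier agents that it shadows. The volume argument applies to that system, and null sets pull back to null sets (Section \ref{s:ensemble}). The construction needs collapsed clusters to be linearly stable. In Section \ref{s:anharmonic} we prove that under \eqref{e:well} they are stable at every energy, however weak the communication.

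In non-resonant harmonic traps the exceptional set is empty, and the result extends to the continuum.

\begin{theorem}\label{t:harmonic}
Let $U(x)=\frac12\sum_k\omega_k^2(x^k)^2$ with rationally independent $\omega_k>0$. Then every solution of \eqref{e:CS} aggregates. Moreover, for all $R,\e>0$ there is $t_0$, independent of $N$ and of the masses, such that
\[
\sum_{i,j}m_im_j\big(|x_i-x_j|^2+|v_i-v_j|^2\big)\leq\e,\qquad t\geq t_0,
\]
whenever $\max_i(|x_i(0)|+|v_i(0)|)\leq R$. The same holds for the continuum system \eqref{e:cont}, which includes the kinetic and Euler alignment models. If the $\omega_k$ are rationally dependent, then $\cH_2$ has nonempty interior.
\end{theorem}

For a general trap we prove the two-agent conjecture of \cite{Sh} (Corollary \ref{c:pair}). Finally, we settle the next case of the conjecture on the torus.

\begin{theorem}\label{t:three}
Conjecture \ref{c:GAC} holds for $N=3$ in every dimension.
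\end{theorem}

Our method does not cover $N\geq4$ on the torus, and we make no claim about that case; see Remark \ref{r:torus}.

\section{Clusters in a convex trap}\label{s:clusters}

In this section $U$ is an arbitrary trap. We write $z_i=(x_i,v_i)$, $x_{ij}=x_i-x_j$, $v_{ij}=v_i-v_j$ and $\phi_{ij}=\phi(x_{ij})$. The energy
\[
\cE=\sum_i m_i\,e(z_i),\qquad e(x,v)=\tfrac12|v|^2+U(x),
\]
is convex, has compact sublevel sets, and satisfies
\begin{equation}\label{e:energy}
\ddt\cE=-\frac12\sum_{i,j}m_im_j\phi_{ij}|v_{ij}|^2.
\end{equation}
Since $|\dot\cE|\leq C\cE$, the system generates a group $S_t$ of $C^2$ diffeomorphisms.

\begin{lemma}\label{l:const}
If $\cE$ is constant along a solution for $t\geq0$, then every agent follows a free orbit, and any two agents are either identical or locked.
\end{lemma}
\begin{proof}
By \eqref{e:energy}, $\phi_{ij}v_{ij}\equiv0$, so the alignment force vanishes. If $|x_{ij}|<r_0$ at some time, then $v_{ij}=0$ on a time interval. On that interval $\nabla U(x_i)=\nabla U(x_j)$, and strict convexity gives $x_i=x_j$. By uniqueness the two orbits coincide.
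\end{proof}

\begin{theorem}\label{t:clusters}
For every solution of \eqref{e:CS} the agents split into clusters $\cC_1,\dots,\cC_K$ with the following properties. If $i,j$ are in the same cluster, then $z_i-z_j\to0$. If they are in different clusters, then
\[
\liminf_{t\to\infty}|x_{ij}|\geq r_0,\qquad \int_0^\infty\phi_{ij}\,dt<\infty.
\]
\end{theorem}
\begin{proof}
The $\omega$-limit set $\Gamma$ is compact, connected and invariant, and $\cE$ is constant on it. By Lemma \ref{l:const}, for each pair $i,j$ it is covered by the disjoint closed sets $\{z_i=z_j\}$ and $\{|x_{ij}|\geq r_0\}$. So it lies in one of them. The first alternative is an equivalence relation, and we take its classes as the clusters. It remains to bound the integral.

Let $i,j$ be in different clusters, and consider a point of $\Gamma$ with $|x_{ij}|=r_0$. Along the orbit through this point $|x_{ij}|^2$ has a minimum there. Hence
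\[
0\leq\frac12\frac{d^2}{dt^2}|x_{ij}|^2=|v_{ij}|^2-x_{ij}\cdot\big(\nabla U(x_i)-\nabla U(x_j)\big),
\]
and so $v_{ij}\neq0$. By compactness there is $c>0$ such that, on the original solution, $|v_{ij}(t)|\geq c$ at all large times at which $|x_{ij}(t)|\leq r_0$. Thus eventually $\phi_{ij}\leq c^{-2}\phi_{ij}|v_{ij}|^2$, which is integrable by \eqref{e:energy}.
\end{proof}

The divergence of the vector field \eqref{e:CS} is $-\sigma$, where $\sigma=n\sum_{i\neq j}m_j\phi_{ij}$. So the Jacobian of $S_t$ is
\[
J_t(z)=\exp\Big\{-\int_0^t\sigma(S_sz)\,ds\Big\}.
\]
The next lemma is the volume argument of \cite{Sh}, for which we give a short proof.

\begin{lemma}\label{l:volume}
For almost every datum with $\int_0^\infty\sigma\,dt<\infty$, the energy is constant for $t\geq0$. The same is true on $\T^n$ with $U=0$.
\end{lemma}
\begin{proof}
Let $A=\{J_\infty>0,\ \cE\leq E\}$ and $d\nu=J_\infty\,dz$. Since $J_\infty=J_t\cdot(J_\infty\circ S_t)$, the flow preserves $\nu$. For $t>0$ we have $S_tA\subset A$ and $\nu(S_tA)=\nu(A)<\infty$. Therefore
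\[
\int_A\cE\circ S_t\,d\nu=\int_{S_tA}\cE\,d\nu=\int_A\cE\,d\nu.
\]
As $\cE\circ S_t\leq\cE$, equality holds almost everywhere on $A$. Now let $t$ and $E$ run over the positive integers.
\end{proof}

Denote by $\cN_N$ the set of data for which every cluster is a single agent. By Theorem \ref{t:clusters}, $\int_0^\infty\sigma\,dt<\infty$ on $\cN_N$. Lemmas \ref{l:volume} and \ref{l:const} now give the two-agent conjecture.

\begin{corollary}\label{c:pair}
For every trap and all masses, $\cN_N\setminus\cH_N$ is a null set. That is, for almost every datum outside $\cH_N$ at least two agents align and aggregate.
\end{corollary}

\begin{remark}
Let $U$ be even, and replace $\nabla U(x_i)$ in \eqref{e:CS} by the pairwise attraction $\sum_jm_j\nabla U(x_{ij})$. On the subspace where the mean position and mean velocity vanish, the energy has compact sublevel sets and the divergence is again $-\sigma$, cf.\ \cite[Section 4.2]{Sh}. The map $x\mapsto\sum_jm_j\nabla U(x-x_j)$ is strictly monotone, and this is all we used about the force. So Theorem \ref{t:clusters} and Corollary \ref{c:pair} hold for this model too, with $\cH_N$ the set of data whose agents never communicate.
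\end{remark}

\section{The ensemble near a clustered state}\label{s:ensemble}

Small deviations inside a collapsed cluster of mass $M$, moving on a free orbit $x(t)$, obey
\begin{equation}\label{e:lin}
\ddot\xi+\gamma\dot\xi+D^2U(x(t))\,\xi=0,
\end{equation}
with $\gamma=M\phi(0)$. For $\gamma=0$ this is the linearization of the free flow. Let $\Phi_\gamma(t)$ be the matrix that maps $(\xi,\dot\xi)(0)$ to $(\xi,\dot\xi)(t)$.

\begin{definition}\label{d:stable}
The trap is \emph{stable}, for the given kernel and masses, if for each $E>0$ there are constants $C$ and $c>3\lambda>0$ such that along every free orbit with $e\leq E$,
\[
\|\Phi_0(t)\|\leq Ce^{\lambda|t|}\quad(t\in\R),\qquad \|\Phi_\gamma(t)\|\leq Ce^{-ct}\quad(t\geq0).
\]
Here $\gamma$ ranges over the numbers $\phi(0)\sum_{i\in\cC}m_i$ with $\cC\subset\{1,\dots,N\}$, $|\cC|\geq2$.
\end{definition}

\begin{theorem}\label{t:complete}
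Let the trap be stable. Then for almost every datum, with clusters $\cC_1,\dots,\cC_K$, there are free orbits $X_1,\dots,X_K$, locked from some time on, and constants $C,\delta>0$ such that
\[
|x_i-X_a|+|v_i-\dot X_a|\leq Ce^{-\delta t},\qquad i\in\cC_a,\quad t\geq0.
\]
If $\cH_2$ is a null set, then $K=1$ for almost every datum.
\end{theorem}

\begin{proof}
It suffices to consider data with $\cE\leq E$ and with a fixed partition into clusters. If $K=N$ we apply Corollary \ref{c:pair}, noting that $\cH_N$ is null for $N\geq2$ whenever $\cH_2$ is. So let $K<N$. Set
\[
M_a=\sum_{i\in\cC_a}m_i,\qquad Z_a=\frac1{M_a}\sum_{i\in\cC_a}m_iz_i,\qquad s_i=z_i-Z_a\quad(i\in\cC_a).
\]
We use $z=(Z,s)$ as linear coordinates, with $|z|^2=|Z|^2+|s|^2$. The subspace $\{s=0\}$ is invariant. The dynamics on it is \eqref{e:CS} for $K$ agents with masses $M_a$, which we call the reduced system. By convexity, its energy satisfies $\bar\cE(Z):=\cE(Z,0)\leq\cE(Z,s)$. The set $\cB=\{\bar\cE\leq E+2\}$ is compact and convex.

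\smallskip
\emph{Step 1: a cutoff.} Let $\kappa:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $0<d<r_0/2$ define a modified system. Inside each cluster keep $\phi_{ij}$. For $i,j$ in different clusters replace it by
\[
\kappa\big(\bar\cE(Z)-E\big)\,\kappa\Big(\frac{r_0-|x_{ij}|}{d}\Big)\,\phi_{ij}.
\]
The two systems agree wherever $\bar\cE\leq E+1$ and agents of different clusters are at distance at least $r_0-d$. The modified weights are symmetric and nonnegative, so $\cE$ is still non-increasing. The subspace $\{s=0\}$ is still invariant. The flow on it is free for $\bar\cE\geq E+2$, so it preserves $\cB$ in both time directions.

Since $\phi\in C^2$ vanishes for $|x|\geq r_0$, we have $\phi=O(d^2)$ and $\nabla\phi=O(d)$ for $|x|\geq r_0-2d$. Hence, as $d\to0$, the modified vector field converges in $C^1_{\rm loc}$ to the decoupled one, in which different clusters do not interact.

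Linearize the decoupled system along an orbit in $\{s=0\}$. The terms containing $\nabla\phi$ vanish because they multiply $v_{ij}=0$. The variation of $Z_a$ evolves by $\Phi_0$, and that of $s_i$, $i\in\cC_a$, evolves by $\Phi_{M_a\phi(0)}$. Take $C,c,\lambda$ from Definition \ref{d:stable} for the energy level $(E+2)/\min_im_i$. Choose $\lambda'>\lambda$ and $c'<c$ with $c'>3\lambda'$. Then choose $L$ so large that
\[
Ce^{\lambda L}<\Lambda:=e^{\lambda'L},\qquad Ce^{-cL}<\theta:=e^{-c'L}.
\]
Note that $\theta<1<\Lambda$ and $\theta\Lambda^3<1$.

Let $T=(T_1,T_2)$ be the time-$L$ map of the modified system in the coordinates $(Z,s)$, and let $\bar T=T_1(\cdot,0)$. By continuity we can fix $d$, and then $\e>0$, so small that
\begin{equation}\label{e:onestep}
\|D\bar T^{\pm1}\|\leq\Lambda\ \text{ on }\cB,\qquad \|DT\|\leq\Lambda,\quad \|D_sT_2\|\leq\theta\ \text{ on }\cO,
\end{equation}
where $\cO=\{\cE<E+1,\ |s|<\e\}$. From now on the constants may depend on $d$ and $L$. The set $\cO$ contains the segment from any of its points $(Z,s)$ to $(Z,0)$. Since $T\in C^2$ and $T_2(Z,0)=0$, it follows that
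\begin{equation}\label{e:T2}
|T_2(Z,s)|\leq\theta|s|,\qquad \|D_ZT_2(Z,s)\|\leq C|s|.
\end{equation}
In particular $T\cO\subset\cO$.

\smallskip
\emph{Step 2: the asymptotic phase.} The following construction is standard for normally attracting manifolds \cite{Fe,HPS}. We give the proof because we need its $C^1$ form.

\begin{lemma}\label{l:phase}
There is a $C^1$ map $\Pi:\cO\to\cB$ such that
\[
\Pi\circ T=\bar T\circ\Pi,\qquad |\Pi(Z,s)-Z|\leq C|s|.
\]
\end{lemma}
\begin{proof}
For $z=(Z,s)\in\cO$ write $T^kz=(Z^k,s^k)$, and let $D$ denote the derivative in $z$. By \eqref{e:onestep} and \eqref{e:T2},
\[
|s^k|\leq\theta^k|s|,\qquad \|DZ^k\|\leq\Lambda^k,\qquad \|Ds^{k+1}\|\leq\theta\|Ds^k\|+C\theta^k\Lambda^k.
\]
Hence $\|Ds^k\|\leq C(\theta\Lambda)^k$. Let $Y^k=\bar T^{-1}Z^{k+1}\in\cB$. Then $Y^k=Z^k+\rho(Z^k,s^k)$, where $\rho(Z,s)=\bar T^{-1}T_1(Z,s)-Z$ is of class $C^2$ and vanishes for $s=0$. Therefore
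\[
|Y^k-Z^k|\leq C\theta^k|s|,\qquad \|DY^k-DZ^k\|\leq C(\theta\Lambda)^k.
\]
On $\cB$ the chain rule and \eqref{e:onestep} give $\|D\bar T^{-k}\|\leq\Lambda^k$ and $\|D^2\bar T^{-k}\|\leq C\Lambda^{2k}$.

Put $\Pi_k(z)=\bar T^{-k}Z^k$, so that $\Pi_{k+1}(z)=\bar T^{-k}Y^k$. Since $\cB$ is convex, the mean value theorem yields
\begin{align*}
|\Pi_{k+1}-\Pi_k|&\leq C(\theta\Lambda)^k|s|,\\
\|D\Pi_{k+1}-D\Pi_k\|&\leq C\Lambda^{2k}\theta^k\Lambda^k+C\Lambda^k(\theta\Lambda)^k\leq C(\theta\Lambda^3)^k.
\end{align*}
So $\Pi_k$ converges in $C^1(\cO)$. The limit has the stated properties because $\Pi_0(z)=Z$ and $\Pi_k\circ T=\bar T\circ\Pi_{k+1}$.
\end{proof}

Since $\Pi(Z,0)=Z$, the map $\Pi$ is a submersion on an open set $\cO'\subset\cO$ containing the compact set $\{s=0,\ \cE\leq E\}$. By the implicit function theorem and Fubini's theorem, $\cO'\cap\Pi^{-1}(A)$ is null for every null set $A\subset\R^{2nK}$. The maps $S_t$ are diffeomorphisms, so
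\[
A^*=\bigcup_{k\geq0}S_{kL}^{-1}\big(\cO'\cap\Pi^{-1}(A)\big)
\]
is null as well.

\smallskip
\emph{Step 3: conclusion.} Let $z(t)$ solve the original system, with $\cE\leq E$ and with the given clusters. By Theorem \ref{t:clusters} there is $k_0$ such that, for $t\geq k_0L$, the solution lies in $\cO'$ and also solves the modified system. By Lemma \ref{l:phase}, the points $\Pi(z(kL))$, $k\geq k_0$, are the values $\bar Z(kL)$ of one solution $\bar Z$ of the modified reduced system. Moreover,
\[
|z(t)-(\bar Z(t),0)|\leq Ce^{-c't}.
\]
This holds at the times $kL$ by the lemma and \eqref{e:T2}, and in between by Gr\"onwall's inequality. Consequently, for large $t$ the cutoffs equal $1$ along $\bar Z$, so $\bar Z$ solves the true reduced system. No two of its $K$ agents merge. Thus
\[
z(kL)\in\cO',\qquad \Pi(z(kL))\in\cN_K\qquad\text{for all large }k.
\]

The set $A=\cN_K\setminus\cH_K$ is null by Corollary \ref{c:pair}, applied to the reduced system. If $z(0)\notin A^*$, then $\bar Z(kL)\in\cH_K$ for large $k$. From then on $\bar Z$ is a locked $K$-tuple of free orbits, which proves the first statement. If $\cH_2$ is null and $K\geq2$, then $\cH_K$ is null, and hence so is $\cN_K$. All data with the given clusters lie in $(\cN_K)^*$, so they form a null set.
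\end{proof}

\begin{example}
Let $A$ be a positive definite matrix. If $D^2U\equiv A$, then $\|\Phi_0\|\leq C_0$ and $\|\Phi_\gamma(t)\|\leq C_0e^{-c_0t}$. If $\|D^2U-A\|\leq\e_0$ everywhere, Gr\"onwall's inequality gives the rates $\lambda=C_0\e_0$ and $c=c_0-C_0\e_0$. So all such traps are stable when $\e_0$ is small. In particular, Theorem \ref{t:complete} describes almost every solution in the trap $U=\frac12|x|^2$ of \cite{Sh}, for every $N$.
\end{example}

\section{Anharmonic traps}\label{s:anharmonic}

To prove Theorem \ref{t:main} we check that the trap is stable and that $\cH_2$ is null. The free dynamics and the equation \eqref{e:lin} decouple into coordinates, so we first fix one anharmonic well $W$.

Let $x(t)$ solve $\ddot x=-W'(x)$ with $x(0)=0$ and $\dot x(0)=\sqrt{2E}$. Every orbit of energy $E$ is a translate of this one. Let $4\tau(E)$ be its period. The function $x$ is odd, increases on $[0,\tau]$, and satisfies $x(t+2\tau)=-x(t)$. The function $\tau$ is analytic for $E>0$ and extends continuously to $\tau(0)=\pi/(2\sqrt{W''(0)})$. Substituting $W(x)=Es$ in the period integral gives
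\[
\sqrt{2E}\,\tau(E)=\int_0^1\frac{W}{W'}\big(W^{-1}(Es)\big)\frac{ds}{s\sqrt{1-s}}.
\]
By \eqref{e:well}, $W/W'$ is non-decreasing on $(0,\infty)$. Hence so is the left-hand side, that is,
\begin{equation}\label{e:tau}
\tau'\geq-\frac{\tau}{2E}.
\end{equation}
Put $q(t)=W''(x(t))$, which is positive, even and $2\tau$-periodic. The equation \eqref{e:lin} becomes
\begin{equation}\label{e:Hill}
H\xi=-\gamma\dot\xi,\qquad H=\frac{d^2}{dt^2}+q.
\end{equation}
For $E>0$ the velocity $y=\dot x$ solves $Hy=0$ and vanishes exactly at the odd multiples of $\tau$.

\begin{lemma}\label{l:Hill}
For every $\gamma>0$ and $E\geq0$, the matrix $\Phi_\gamma(2\tau)$ has spectral radius less than $1$.
\end{lemma}
\begin{proof}
This is clear for $E=0$, where $q$ is constant. The matrix depends continuously on $E$ and has determinant $e^{-2\gamma\tau}<1$. So if the lemma fails, then $1$ or $-1$ is an eigenvalue for some $E>0$. We rule out both.

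Suppose $\xi\not\equiv0$ is a $2\tau$-periodic solution. Integrating \eqref{e:Hill} over a period gives $\int q\xi=0$, so $\xi$ has at least two zeros per period. The function $e^{\gamma t/2}\xi$ solves $\ddot f+(q-\gamma^2/4)f=0$. By Sturm's comparison theorem, $y$ vanishes strictly between any two consecutive zeros of $\xi$. This is impossible, since $y$ has only one zero per period of $q$.

Suppose now that $\xi(t+2\tau)=-\xi(t)$. Its even and odd parts $\xi_+$ and $\xi_-$ satisfy
\[
H\xi_\pm=-\gamma\dot\xi_\mp,\qquad \dot\xi_+(0)=\xi_+(\tau)=0,\qquad \xi_-(0)=\dot\xi_-(\tau)=0.
\]
All integrals below are over $[0,\tau]$, and all functions are smooth. Let
\[
Q(f,g)=\int(\dot f\dot g-qfg)\,dt,\qquad Q(f)=Q(f,f).
\]
Integration by parts gives
\[
Q(\xi_+)+Q(\xi_-)=\gamma\,[\xi_+\xi_-]_0^\tau=0.
\]
Since $y>0$ on $[0,\tau)$ and $\dot y(0)=y(\tau)=0$, we also have the identity
\[
Q(f)=\int y^2\Big(\ddt\frac fy\Big)^2dt\qquad\text{whenever }f(\tau)=0.
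\]
It shows that $Q(\xi_+)\geq0$, and that
\begin{equation}\label{e:DD}
Q(f)>0\qquad\text{if }f(0)=f(\tau)=0,\ f\not\equiv0.
\end{equation}
Next, $0=\int yH\xi_+=-\gamma\int y\dot\xi_-=\gamma\int\dot y\,\xi_-$. We conclude that
\begin{equation}\label{e:odd}
Q(\xi_-)\leq0,\qquad \int W'(x)\,\xi_-\,dt=0.
\end{equation}

We claim that \eqref{e:odd} forces $\xi_-=0$. The argument is in the spirit of the Vakhitov-Kolokolov criterion \cite{VK}. Let $\zeta=\partial_Ex$, so that $H\zeta=0$ and $\zeta(0)=0$. Differentiating the identities $W(x(\tau))=E$ and $y(\tau)=0$ in $E$, we find
\[
\zeta(\tau)=\frac1{W'(x(\tau))},\qquad \dot\zeta(\tau)=\tau'\,W'(x(\tau)).
\]

Assume first that $\tau'>0$. Write $\xi_-=f+\alpha\zeta$ with $f(0)=f(\tau)=0$. Then $Q(f,\zeta)=0$ and $Q(\zeta)=\tau'$, so $Q(\xi_-)=Q(f)+\alpha^2\tau'$. By \eqref{e:DD} and \eqref{e:odd}, $\xi_-=0$.

Assume now that $\tau'\leq0$, and let $u=\zeta+(\tau'/\tau)\,ty$. Then $u(0)=\dot u(\tau)=0$ and $Hu=-(2\tau'/\tau)W'(x)$. Hence
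\begin{equation}\label{e:Qu}
Q(u,f)=\frac{2\tau'}{\tau}\int W'(x)f\,dt\qquad\text{whenever }f(0)=0.
\end{equation}
Differentiating the conservation of energy in $E$ gives $y\dot\zeta+W'(x)\zeta=1$. Also $\int y\dot\zeta=\int W'(x)\zeta$ by parts, so both integrals equal $\tau/2$. Furthermore,
\[
\int W'(x)\,ty\,dt=\frac12\int y^2\,dt<E\tau.
\]
By \eqref{e:tau},
\[
\int W'(x)\,u\,dt=\frac\tau2+\frac{\tau'}{2\tau}\int y^2\,dt\geq\frac\tau2-\frac1{4E}\int y^2\,dt>0.
\]
So \eqref{e:Qu} and \eqref{e:odd} give $Q(u)\leq0$ and $Q(u,\xi_-)=0$. If $\xi_-\neq0$, then $u$ and $\xi_-$ are linearly independent, since only $\xi_-$ is orthogonal to $W'(x)$. Thus $Q\leq0$ on a two-dimensional space of functions vanishing at $0$. Some nonzero element of this space vanishes at $\tau$, contradicting \eqref{e:DD}.

The claim is proved. Now $\gamma\dot\xi_+=-H\xi_-=0$ and $\xi_+(\tau)=0$, so $\xi\equiv0$.
\end{proof}

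\begin{proof}[Proof of Theorem \ref{t:main}]
\emph{The trap is stable.} We work in one coordinate, with $E$ in a compact interval $[0,E_0]$. Translating the orbit by at most one period changes the bounds on $\Phi_\gamma$ only by a constant factor, so it suffices to consider the orbits above. By Lemma \ref{l:Hill} and compactness, $\|\Phi_\gamma(t)\|\leq Ce^{-ct}$ with $c>0$, uniformly in $E$ and in the finitely many relevant values of $\gamma$.

For $E>0$ the matrix $P=\Phi_0(4\tau)$ has determinant $1$ and fixes the nonzero vector $(y,\dot y)(0)$. For $E=0$ it is the identity. In both cases $P^k=I+k(P-I)$ for all $k\in\Z$. Hence $\|\Phi_0(t)\|\leq C(1+|t|)$, and we may take any $\lambda\in(0,c/3)$.

\emph{The set $\cH_2$ is null.} Abel's inversion formula \cite[\S12]{LL} reads
\[
\pi W^{-1}(E)=\sqrt2\int_0^E\frac{\tau(s)}{\sqrt{E-s}}\,ds.
\]
As $W$ is not quadratic, $\tau$ is not constant. A pair of free orbits in $\R^n$ consists of $2n$ oscillators, with energies $E_a^k$ and frequencies $\pi/(2\tau_k(E_a^k))$, where $a=1,2$ and $k=1,\dots,n$. Each frequency is a non-constant analytic function of its own variable. So a nontrivial rational relation among the frequencies holds only on a null set of energies, and hence of initial data. For all other data with positive energies, Kronecker's theorem shows that the $2n$ phases are dense in $\T^{2n}$ for $t\geq0$. Both agents then come arbitrarily close to the origin at the same time, so they are not locked.

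The result now follows from Theorem \ref{t:complete}.
\end{proof}

\begin{example}\label{x:locked}
The words ``almost every'' cannot be dropped. Let $W_1=W_2=W$, and take $E$ so large that $x(\tau)\geq r_0$. Set
\[
x_1(t)=-x_2(t)=\big(x(t),\,x(t+\tau),\,0,\dots,0\big).
\]
Since $x$ is concave on $[0,\tau]$, we have $\max\{|x(t)|,|x(t+\tau)|\}\geq x(\tau/2)\geq r_0/2$. So these two free orbits are locked.
\end{example}

\section{Harmonic traps}\label{s:harmonic}

Let $U=\frac12\sum_k\omega_k^2(x^k)^2$. We label the agents by the points $\alpha$ of an arbitrary probability space with measure $m$, and consider
\begin{equation}\label{e:cont}
\dot x_\alpha=v_\alpha,\qquad \dot v_\alpha=F_\alpha-\nabla U(x_\alpha),\qquad F_\alpha=\int\phi(x_\ab)(v_\beta-v_\alpha)\,dm(\beta).
\end{equation}
Bounded measurable data give unique global solutions in $L^\infty(m)$. A finite space gives \eqref{e:CS}. If $m$ is a compactly supported measure on phase space, we obtain the characteristics of the kinetic Cucker-Smale equation. If $m$ is a compactly supported initial density and $v_\alpha(0)=u_0(\alpha)$, we obtain the particle paths of the pressureless Euler alignment system, for as long as its solution is classical. In Theorem \ref{t:harmonic} the double sum is then replaced by a double integral.

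\begin{proof}[Proof of Theorem \ref{t:harmonic}]
The barycenter follows a free orbit. Since the force is linear, we may subtract this orbit and assume that the barycenter is $0$. Write $z_\ab=z_\alpha-z_\beta$, $\phi_\ab=\phi(x_\ab)$ and $e_\alpha=e(z_\alpha)$. With integrals taken with respect to $m$, let
\[
\cV=\iint e(z_\ab)=2\int e_\alpha,\qquad \cD=\iint\phi_\ab|v_\ab|^2,\qquad \cX=\iint\phi_\ab|x_\ab|^2.
\]
Then $\dot\cV=-\cD$ and $\int|F_\alpha|^2\leq\phi(0)\cD$. It suffices to find $t_0$ with $\cV(t_0)\leq\e$. No constant below depends on the probability space.

\smallskip
\emph{Step 1: energy does not escape to infinity.} Following the two-agent computation in \cite{Sh}, let $\chi=\iint\phi_\ab\,x_\ab\cdot v_\ab$. The term of $\dot\chi$ containing $\nabla\phi$ is nonpositive, because $\phi$ is radial and non-increasing. With $\omega_*=\min_k\omega_k$ we get
\[
\dot\chi\leq\cD-\omega_*^2\cX+2\phi(0)\sqrt{\cX\cD}\leq C\cD-\tfrac12\omega_*^2\cX.
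\]
Since $|\chi|\leq C\cV$, it follows that $\int_0^\infty(\cX+\cD)\,dt\leq C\cV(0)$.

Let $h(r)=(1+r)\log(1+r)$ and $G(x,v)=h'(e(x,v))\,v$. The field $G$ is monotone in $v$, being the $v$-gradient of a convex function. It is also globally Lipschitz in $x$, since $|\nabla_xG|=|v||\nabla U|/(1+e)\leq C$. Hence
\[
\ddt\int h(e_\alpha)=-\frac12\iint\phi_\ab\big(G(z_\alpha)-G(z_\beta)\big)\cdot v_\ab\leq C(\cX+\cD),
\]
and so $\int h(e_\alpha)\leq C_R$ for all $t$. As $e(z_\ab)\leq4\max\{e_\alpha,e_\beta\}$, there is $\rho=\rho(R,\e)$ such that, at all times, the pairs with $e(z_\ab)>\rho$ contribute at most $\e/3$ to $\cV$.

\smallskip
\emph{Step 2: separated pairs dissipate energy.} By Kronecker's theorem, every free orbit enters the open ball $\{|x|<r_0\}$. If the orbit is not zero, its velocity does not vanish on any time interval, so $\int_0^\infty\phi(x)|v|^2\,dt>0$. Consider the compact set $\Sigma=\{\e/3\leq e\leq\rho\}$. By compactness there are $L,\eta,b>0$ such that every continuous path $(x,v)$ which stays on $[0,L]$ within $\eta$ of a free orbit starting in $\Sigma$ satisfies
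\[
\int_0^L\phi(x)|v|^2\,dt\geq b.
\]

Fix $t$ and put $\Delta=\int_t^{t+L}\cD\,ds$. On $[t,t+L]$, the path $z_\alpha$ differs from the free orbit through $z_\alpha(t)$ by at most $d_\alpha=C\int_t^{t+L}|F_\alpha|\,ds$. Since $\int d_\alpha^2\leq CL\Delta$, the labels with $d_\alpha>\eta/2$ have measure at most $CL\Delta/\eta^2$. A difference of free orbits is a free orbit. So the pairs with $z_\ab(t)\in\Sigma$ and $d_\alpha,d_\beta\leq\eta/2$ have measure at most $\Delta/b$. Altogether,
\[
\cV(t)\leq\frac{2\e}3+C_{R,\e}\int_t^{t+L}\cD\,ds.
\]
For one of the times $t=0,L,\dots,(k-1)L$ the last integral is at most $\cV(0)/k$. As $\cV$ is non-increasing, $\cV(kL)\leq\e$ for some $k$ depending only on $R$, $\e$, $\phi$ and $\omega$.

\smallskip
\emph{The resonant case.} Suppose $p\cdot\omega=0$ with $p\in\Z^n\setminus\{0\}$. The difference of two free orbits has coordinates $A_k\sin(\omega_kt+\vartheta_k)$, and $p\cdot(\omega t+\vartheta)=p\cdot\vartheta$ for all $t$. If $p\cdot\vartheta$ is bounded away from $\pi\Z$, the phases cannot all be close to $\pi\Z$ at once. The distance between the orbits then stays above $c\min_kA_k$ for some $c>0$. Taking all $A_k$ large, we obtain an open set of locked pairs.
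\end{proof}

\section{Three agents on the torus}\label{s:torus}

Now $\Omega=\T^n$, $U=0$, $N=3$ and $m_i=1/3$, with $r_0\leq\pi$. We remove the contraction caused by an aligning pair by means of an explicit invariant measure.

\begin{proof}[Proof of Theorem \ref{t:three}]
In each coordinate, the difference between the largest and the smallest velocity decreases at a rate at least $\frac13\sum_{i<j}\phi_{ij}|v_{ij}^k|$. Hence $\int_0^\infty\phi_{ij}|v_{ij}|\,dt<\infty$, and the velocities have limits $v_i^\infty$. If $v_i^\infty\neq v_j^\infty$, then
\begin{equation}\label{e:res}
\int_0^\infty\phi_{ij}\,dt<\infty,\qquad p\cdot(v_i^\infty-v_j^\infty)=0\ \text{ for some }p\in\Z^n\setminus\{0\}.
\end{equation}
The first statement is immediate. If the second failed, then by Kronecker's theorem every segment in the direction $v_i^\infty-v_j^\infty$ of some fixed length would enter $\{|x|<r_0/2\}$. At late times $x_{ij}$ follows such segments with vanishing error, which contradicts the first statement. For $n=1$ the proof is complete, so let $n\geq2$.

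If the three limits are distinct, then $\int_0^\infty\sigma\,dt<\infty$. By Lemma \ref{l:volume}, almost every such solution has constant energy, and hence constant velocities. By \eqref{e:res} these data form a null set.

After relabeling, the remaining case is $v_1^\infty=v_2^\infty\neq v_3^\infty$. Let
\[
u=v_1-v_2,\qquad w=v_3-\tfrac12(v_1+v_2),
\]
so that $u\to0$ and $w\to w^\infty\neq0$. There are countably many choices of $p$, so we may fix one with $p\cdot w^\infty=0$. Fix an orthonormal basis of $\R^n$ containing $p/|p|$. The limit $w^\infty$ has a nonzero component along one of the other basis vectors, which we may also fix. Denote the components along this vector and along $p/|p|$ by the subscripts $\parallel$ and $\perp$, respectively.

\smallskip
\emph{An invariant measure.} Along a solution, all $n$ components of $(u,w)$ solve the same linear $2\times2$ system, whose trace is $-\sigma/n$. Therefore
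\[
\Delta=u_\parallel w_\perp-u_\perp w_\parallel\qquad\text{satisfies}\qquad\dot\Delta=-\frac\sigma n\,\Delta.
\]
We discard the invariant null set $\{\Delta=0\}$. The Jacobian of $S_t$ is $(\Delta(t)/\Delta(0))^n$, so the measure $d\nu=|\Delta|^{-n}\,dx\,dv$ is invariant.

Each of the other $n-2$ components of $(u,w)$ is a linear combination of $(u_\parallel,w_\parallel)$ and $(u_\perp,w_\perp)$. The coefficients $y\in\R^{2(n-2)}$ are constant in time, cf.\ \cite{LRS}, and so is the mean velocity $\bar v$. Passing to $y$ produces one factor $|\Delta|$ for each of these components. Thus
\[
d\nu=c\,|\Delta|^{-2}\,dx\,d\bar v\,dy\,du_\parallel\,du_\perp\,dw_\parallel\,dw_\perp.
\]
It suffices to show that for each $R>1$ the invariant set
\[
F=\big\{u\to0,\ \ w^\infty_\perp=0,\ \ R^{-1}<|w^\infty_\parallel|<R,\ \ |\bar v|,|y|\leq R\big\}
\]
is null.

\smallskip
\emph{Orbits in $F$ pass through thin sets.} We have
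\[
|\dot w_\perp|\leq C(\phi_{13}+\phi_{23})\big(|u_\perp|+|w_\perp|\big),
\]
and the variance $\frac12u_\perp^2+\frac23w_\perp^2$ is non-increasing. On $F$ we can integrate from $t$ to $\infty$ to obtain
\[
|w_\perp(t)|\leq C\big(|u_\perp(t)|+|w_\perp(t)|\big)\int_t^\infty(\phi_{13}+\phi_{23})\,ds.
\]
By \eqref{e:res}, $w_\perp=o(|u_\perp|)$. It follows that $|\Delta|\sim|u_\perp w_\parallel|\to0$ and $w_\perp=o(|\Delta|)$. For $\eta,\e>0$ define
\begin{align*}
B_\e=\big\{&\e\leq|\Delta|\leq2\e,\ \ |u_\parallel|\leq\eta,\ \ |w_\perp|\leq\eta\e,\\
&R^{-1}\leq|w_\parallel|\leq R,\ \ |\bar v|,|y|\leq R\big\}.
\end{align*}
Fix $\eta$ and an orbit in $F$. For all small $\e$, the orbit lies in $B_\e$ while $|\Delta|$ decreases from $2\e$ to $\e$. This takes a time at least $b=n\log2/\sup\sigma$. On the other hand, when the other variables are fixed, the points of $B_\e$ have $u_\perp$ in a set of length at most $2R\e$. Hence
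\[
\nu(B_\e)\leq C_R\,\e^{-2}\cdot\eta\cdot\eta\e\cdot\e=C_R\,\eta^2.
\]

\smallskip
\emph{Conclusion.} Suppose $F$ has positive measure. Since $\Delta\to0$, each orbit in $F$ meets the open set $\{\sigma>0\}$ at some rational time. So for some $a,\delta>0$ the set
\[
G=F\cap\{\sigma\geq a,\ \delta\leq|\Delta|\leq2\delta\}
\]
has positive measure. By the equation for $\Delta$, no orbit spends a total time greater than $n\log2/a$ in $G$. Fatou's lemma and the invariance of $\nu$ now give
\begin{align*}
b\,\nu(G)&\leq\liminf_{\e\to0}\int_G\int_0^\infty\mathbf 1_{B_\e}(S_tz)\,dt\,d\nu(z)\\
&=\liminf_{\e\to0}\int_{B_\e}\int_0^\infty\mathbf 1_G(S_{-t}z)\,dt\,d\nu(z)\leq\frac{n\log2}{a}\,C_R\,\eta^2.
\end{align*}
Letting $\eta\to0$ we obtain $\nu(G)=0$, a contradiction.
\end{proof}

\begin{remark}\label{r:torus}
On the torus, two agents with the same limiting velocity may hover at the edge of the communication range. The contraction they produce may then be neither integrable in time nor exponential. For $N=3$ the determinant $\Delta$ records it exactly, but we have no substitute for larger $N$. In a trap this behavior is excluded by Theorem \ref{t:clusters}, which is why Theorem \ref{t:main} holds for every $N$.
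\end{remark}

\section{Statements and Declarations}

No data were used or produced in this work.

\begin{thebibliography}{99}

\bibitem{CS} F. Cucker and S. Smale, \emph{Emergent behavior in flocks}, IEEE Trans. Automat. Control 52 (2007), 852--862.

\bibitem{DS} H. Dietert and R. Shvydkoy, \emph{On Cucker-Smale dynamical systems with degenerate communication}, arXiv:1903.00094.

\bibitem{Fe} N. Fenichel, \emph{Asymptotic stability with rate conditions, II}, Indiana Univ. Math. J. 26 (1977), 81--93.

\bibitem{HL} S.-Y. Ha and J.-G. Liu, \emph{A simple proof of the Cucker-Smale flocking dynamics and mean-field limit}, Commun. Math. Sci. 7 (2009), 297--325.

\bibitem{HT} S.-Y. Ha and E. Tadmor, \emph{From particle to kinetic and hydrodynamic descriptions of flocking}, Kinet. Relat. Models 1 (2008), 415--435.

\bibitem{HW} S.-Y. Ha and X. Wang, \emph{Weak flocking for phase-spatially extended kinetic Cucker-Smale equation in a confining force field}, arXiv:2608.22709.

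\bibitem{HPS} M. W. Hirsch, C. C. Pugh and M. Shub, \emph{Invariant manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem{LL} L. D. Landau and E. M. Lifshitz, \emph{Mechanics}, 3rd ed., Pergamon, 1976.

\bibitem{LRS} D. Lear, D. N. Reynolds and R. Shvydkoy, \emph{Grassmannian reduction of Cucker-Smale systems and dynamical opinion games}, Discrete Contin. Dyn. Syst. 41 (2021).

\bibitem{MPT} J. Morales, J. Peszek and E. Tadmor, \emph{Flocking with short-range interactions}, J. Stat. Phys. 176 (2019), 382--397.

\bibitem{ST} R. Shu and E. Tadmor, \emph{Flocking hydrodynamics with external potentials}, Arch. Ration. Mech. Anal. 238 (2020), 347--381.

\bibitem{Sbook} R. Shvydkoy, \emph{Dynamics and analysis of alignment models of collective behavior}, Birkh\"auser, 2021.

\bibitem{Sh} R. Shvydkoy, \emph{Generic alignment conjecture for systems of Cucker-Smale type}, arXiv:2304.07860.

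\bibitem{SWL} H. Su, X. Wang and Z. Lin, \emph{Synchronization of coupled harmonic oscillators in a dynamic proximity network}, Automatica 45 (2009), 2286--2291.

\bibitem{Tadmor} E. Tadmor, \emph{On the mathematics of swarming: emergent behavior in alignment dynamics}, Notices Amer. Math. Soc. 68 (2021), 493--503.

\bibitem{VK} N. G. Vakhitov and A. A. Kolokolov, \emph{Stationary solutions of the wave equation in a medium with nonlinearity saturation}, Radiophys. Quantum Electron. 16 (1973), 783--789.

\end{thebibliography}

\end{document}
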